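\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}

\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\Mix}{KMM}
\DeclareMathOperator{\KPM}{KPM}
\DeclareMathOperator{\KTM}{KTM}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[The weight structure on noncommutative motives]{A short construction of the weight structure on noncommutative motives}
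\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give a short proof of Tabuada's theorem that the category $\Mix_k$ of noncommutative mixed motives carries a bounded non-degenerate weight structure whose heart consists of the noncommutative Chow motives. The proof starts from Kontsevich's definition and uses no result about weight structures. It rests on one induction, which shows that every connective mixed motive is covered by a Chow motive.
\end{abstract}

\maketitle

\section{Weight structure}

Let $k$ be a commutative ring. Kontsevich \cite{Kontsevich} built out of the smooth and proper dg categories over $k$ a triangulated category $\Mix_k$ of noncommutative mixed motives. Its pure counterpart is the additive category $\NChow_k$ of noncommutative Chow motives; both definitions are recalled in \S\ref{sec:proofs}. The purpose of this note is to give an elementary proof of the following result.

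\begin{theorem}[{Tabuada \cite[Thm.~1.1]{Tabuada}}]\label{thm:main}
The category $\Mix_k$ has full subcategories $\Mix_k^{w\geq 0}$ and $\Mix_k^{w\leq 0}$ with the following properties:
\begin{itemize}
\item[(i)] both are additive and idempotent complete;
\item[(ii)] $\Mix_k^{w\geq 0} \subset \Mix_k^{w\geq 0}[1]$ and $\Mix_k^{w\leq 0}[1] \subset \Mix_k^{w\leq 0}$;
\item[(iii)] $\Hom_{\Mix_k}(M,N)=0$ whenever $M \in \Mix_k^{w \geq 0}$ and $N \in \Mix_k^{w \leq0}[1]$;
\item[(iv)] each $M \in \Mix_k$ fits into a distinguished triangle
$$ N_2[-1] \too M \too N_1 \too N_2$$
in which $N_1 \in \Mix_k^{w \leq 0}$ and $N_2 \in \Mix_k^{w \geq 0}$;
\item[(v)] $\Mix_k = \bigcup_{l \in \bbZ} \Mix_k^{w\geq 0}[-l] = \bigcup_{l \in \bbZ} \Mix_k^{w\leq 0}[-l]$;
\item[(vi)] the natural functor $\Phi:\NChow_k \to \Mix_k$ induces an equivalence of $\NChow_k$ with $\Mix_k^{w \geq 0} \cap \Mix_k^{w \leq 0}$;
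\item[(vii)] $\bigcap_{l \in \bbZ} \Mix_k^{w \geq 0}[-l] = \bigcap_{l\in \bbZ} \Mix_k^{w \leq 0} [-l] =\{0\}$.
\end{itemize}
\end{theorem}

In the language of Bondarko \cite{Bondarko}, this is a weight structure (items (i)--(iv)) which is bounded (v), has heart $\NChow_k$ (vi), and is non-degenerate (vii).

A mixed motive is a direct summand of an iterated extension of shifted Chow motives, which we call cells. There are two obstacles to (iv): the cells come in no particular order, and a summand does not inherit them. Tabuada overcomes these by quoting \cite[Thm.~4.3.2 II]{Bondarko} and \cite[Prop.~5.2.2]{Bondarko}, respectively. The shortest arguments known to us also treat them one after the other. Bondarko and Sosnilo \cite[Thm.~2.1.1 and Cor.~2.1.2]{BS} glue weight decompositions along extensions, reach the summands by a truncated Eilenberg swindle \cite[Lemma~1.1.1]{BS}, and then find the heart by two further decompositions. Iyama and Yang \cite[Prop.~2.8]{IY} reorder the cells, using \cite[Lemma~2.15]{AI}, and then prove that ordered extensions are stable under summands \cite[Lemmas~2.5--2.6 and Prop.~2.7]{IY}; see also \cite[Thm.~5.5]{MSSS}.

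Our proof needs neither step. Of the projection onto a summand we retain only that it is a {\em cover}: maps from Chow motives lift along it. Unlike being a split epimorphism, this property survives when the cells are removed one at a time, in whatever order they come. An induction on their number (Proposition~\ref{prop:cover}) then shows that every connective motive is covered by a Chow motive. This single fact yields both (iv) and (vi), and the other items are formal.

The simplification lies in this induction and in its use as the starting point; the rest is borrowed. The description of the two subcategories by orthogonality is that of Aihara and Iyama \cite[\S2.2--2.3]{AI}. The passage from covers to decompositions is standard; see the proof of \cite[Prop.~3.2]{IY}, where the existence of covers is a hypothesis. The statement of Proposition~\ref{prop:cover} is a consequence of the results quoted above, and is the analogue of the finite generation of the lowest homotopy group of a perfect module over a connective ring spectrum; consult \cite[\S7.2.4]{Lurie}. The device of coning off a cell in the target of a map is familiar from the study of compact objects; see \cite[\S2]{Neeman}.

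\section{Weight towers}

Iterating the construction of covers produces ordered cells as an output. The following known consequence (compare \cite[Prop.~2.8]{IY}) plays no role in the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:tower}
For the subcategories constructed in \S\ref{sec:proofs} the following holds:
\begin{itemize}
\item[(i)] Let $a \leq b$ and $M \in \Mix_k^{w\leq 0}[a] \cap \Mix_k^{w\geq 0}[b]$. There are objects $P_i \in \NChow_k$ and distinguished triangles
$$ \Phi(P_i)[i] \too M_i \too M_{i+1} \too \Phi(P_i)[i+1] \qquad a \leq i \leq b$$
with $M_a=M$ and $M_{b+1}=0$.
\item[(ii)] $\Mix_k^{w\geq 0}$ (resp.\ $\Mix_k^{w\leq 0}$) is the closure under extensions of the objects $\Phi(P)[n]$ with $P \in \NChow_k$ and $n \leq 0$ (resp.\ $n \geq 0$).
\end{itemize}
\end{corollary}

Item (ii), together with Theorem~\ref{thm:main}(i), shows that our weight structure is the one of \cite{Tabuada}. The applications given there to spectral sequences and Grothendieck rings are therefore unchanged.

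\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:main}}
We use Kontsevich's definition, as stated in \cite[\S4]{Tabuada}. Let $\KPM_k$ be the spectral category of smooth and proper dg categories, in which the mapping spectrum from $\cA$ to $\cB$ is the {\em connective} $K$-theory spectrum $K(\cA^\op \otimes^\bbL \cB)$. Let $\KTM_k$ be the homotopy category of its triangulated envelope, that is, the triangulated subcategory of the derived category of $\KPM_k$-modules generated by the representable modules $U(\cA)$. Then $\cT:=\Mix_k$ is the idempotent completion of $\KTM_k$; the idempotent completion of a triangulated category is triangulated, with exact inclusion functor \cite[Thm.~1.5]{BalmerSchlichting}. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
\Hom_\cT(U(\cA),U(\cB)[i]) = \pi_{-i}K(\cA^\op \otimes^\bbL \cB) \qquad i \in \bbZ\,.
\end{equation}
The category $\NChow_k$ is the idempotent completion of the additive category $\pi_0\KPM_k$, whose morphism groups are the $K_0(\cA^\op \otimes^\bbL \cB)$. By \eqref{eq:yoneda} with $i=0$, the assignment $\cA \mapsto U(\cA)$ extends to a fully faithful additive functor $\Phi:\NChow_k \to \cT$. Let $\cH$ be its essential image, which consists of the summands of the objects $U(\cA)$.

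Call the zero objects of $\cT$ {\em cellular of length $0$}. Call $E$ {\em cellular of length $\ell\geq 1$} if there is a distinguished triangle
\begin{equation}\label{eq:cell}
Q[n] \stackrel{a}{\too} E \too E' \too Q[n+1]
\end{equation}
with $Q \in \cH$, $n \in \bbZ$, and $E'$ cellular of length $\ell-1$. The $\ell$ objects $Q[n]$ which occur in this way are the {\em cells} of $E$. We will use only the following facts:
\begin{itemize}
\item[(A)] $\cH$ is stable under finite direct sums and summands;
\item[(B)] $\Hom(P,Q[i])=0$ for $P,Q \in \cH$ and $i>0$;
\item[(C)] every object of $\cT$ is a summand of a cellular object.
\end{itemize}
Fact (A) holds because $\NChow_k$ is additive and idempotent complete, and (B) is \eqref{eq:yoneda} together with connectivity. For (C), note that the cellular objects include $\cH$ and are stable under shifts and extensions (apply the octahedral axiom and induct on the length of the first term), so that they include all of $\KTM_k$.

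\begin{definition}\label{def:classes}
The subcategories $\cT^{\leq 0}=\Mix_k^{w\leq 0}$ of {\em connective} objects and $\cT^{\geq 0}=\Mix_k^{w\geq 0}$ are
\begin{align*}
\cT^{\leq 0} &:= \{M \mid \Hom(P,M[i])=0 \text{ for all } P \in \cH \text{ and } i>0\}\,,\\
\cT^{\geq 0} &:= \{M \mid \Hom(M,N[1])=0 \text{ for all } N \in \cT^{\leq 0}\}\,.
\end{align*}
A morphism $f:E \to M$ is a {\em cover} if every morphism $R \to M$ with $R \in \cH$ factors through $f$.
\end{definition}

Both subcategories are defined by vanishing conditions, so they are stable under finite direct sums, summands and extensions. As $\cT$ is idempotent complete, this gives item (i). Item (iii) holds by definition. So does the inclusion $\cT^{\leq 0}[1] \subset \cT^{\leq 0}$, and it implies $\cT^{\geq 0}[-1] \subset \cT^{\geq 0}$; this is item (ii). Moreover, we have $\cH \subset \cT^{\leq 0}$ by (B) and $\cH \subset \cT^{\geq 0}$ by definition.

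\begin{proposition}\label{prop:cover}
Every $M \in \cT^{\leq 0}$ fits into a distinguished triangle
\begin{equation}\label{eq:cover}
P \too M \too M' \too P[1]
\end{equation}
with $P \in \cH$ and $M' \in \cT^{\leq 0}[1]$.
\end{proposition}

\begin{proof}
It suffices to find a cover $P \to M$ with $P \in \cH$ and to let $M'$ be its cone. Indeed, for $R \in \cH$ and $i \geq 0$, the first map in the exact sequence
$$ \Hom(R,P[i]) \too \Hom(R,M[i]) \too \Hom(R,M'[i]) \too \Hom(R,P[i+1])$$
is then surjective (for $i>0$ its target is zero), and the last term vanishes by (B). Hence $\Hom(R,M'[i])=0$.

By (C) there is a split epimorphism, and so a cover, from a cellular object to $M$. It is therefore enough to prove the following, by induction on $\ell$:

\smallskip
{\em If a connective object $M$ has a cover $f:E \to M$ with $E$ cellular of length $\ell$, then it has a cover by an object of $\cH$.}
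\smallskip

If $\ell=0$, then $E \in \cH$. Otherwise, consider the triangle \eqref{eq:cell}. If $n<0$, then $fa=0$ since $M$ is connective. So $f$ factors through a morphism $E' \to M$, which is again a cover, and the induction hypothesis applies.

If $n \geq 0$, choose a distinguished triangle
$$ Q[n] \stackrel{fa}{\too} M \stackrel{g}{\too} N \too Q[n+1]\,.$$
The object $N$ is connective because $M$ and $Q[n+1]$ are, and $g$ is a cover by (B). Thus $gf$ is a cover. Since $gfa=0$, it factors through a cover $E' \to N$. By induction $N$ has a cover by some $P' \in \cH$, and since $g$ is a cover we may write it as $gp$ with $p:P' \to M$.

Now let $u:R \to M$ with $R \in \cH$. We have $gu=gpv$ for some $v: R \to P'$, and so $u-pv$ factors through $fa:Q[n] \to M$. If $n>0$, then $u=pv$ by (B), and $p$ is the desired cover. If $n=0$, the desired cover is $(p,fa):P' \oplus Q \to M$.
\end{proof}

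\subsubsection*{Item (v)}
Let $M$ be a summand of a cellular object $E$, and choose $l\geq 0$ such that $|n| \leq l$ for all the cells $Q[n]$ of $E$. By (ii) these cells belong to $\cT^{\leq 0}[-l] \cap \cT^{\geq 0}[l]$. Hence so do $E$ and $M$.

\subsubsection*{Item (iv)}
We need a distinguished triangle $X \to M \to N \to X[1]$ with $N$ connective and $\Hom(X,\cT^{\leq 0})=0$; then $N_1:=N$ and $N_2:=X[1]$ are as required. We have just seen that $M \in \cT^{\leq 0}[-l]$ for some $l \geq 0$, and we induct on $l$. If $l=0$, take $X=0$. If $l>0$, Proposition~\ref{prop:cover} applied to $M[l]$ gives a triangle $P[-l] \to M \to M'$ with $P \in \cH$ and $M' \in \cT^{\leq 0}[1-l]$. By induction there is a triangle $X' \to M' \to N$ of the required kind. The octahedral axiom for $M \to M' \to N$ gives triangles
$$ X \too M \too N \qquad \text{and} \qquad P[-l] \too X \too X'\,.$$
Neither $P[-l]$ nor $X'$ has a non-zero morphism to a connective object, so the same is true of $X$.

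\subsubsection*{Item (vi)}
We already know that $\cH \subset \cT^{\geq 0} \cap \cT^{\leq 0}$. Conversely, if $M$ lies in this intersection, then the morphism $M \to M'$ of \eqref{eq:cover} vanishes by (iii). Hence $M$ is a summand of $P$, and $M \in \cH$ by (A).

\subsubsection*{Item (vii)}
By (iii), an object of $\cT^{\geq 0}[j] \cap \cT^{\leq 0}[j+1]$ has zero identity morphism, and so is zero. An object which lies in all the shifts of one of the two subcategories lies, by (v), in some shift of the other, and hence in such an intersection. This concludes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The argument applies to any triangulated category $\cT$ with a full subcategory $\cH$ satisfying (A)--(C), provided that ``idempotent complete'' in (i) is read as ``stable under summands''. It thus also reproves the general existence theorem \cite[Cor.~2.1.2]{BS} for a bounded weight structure with prescribed heart.
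\end{remark}

\subsection*{Proof of Corollary~\ref{cor:tower}}
We identify $\NChow_k$ with $\cH$ and construct $M_i \in \cT^{\leq 0}[i] \cap \cT^{\geq 0}[b]$ for $a \leq i \leq b$, starting with $M_a=M$. For $i<b$, Proposition~\ref{prop:cover} gives a triangle $P_i[i] \to M_i \to M_{i+1}$ with $M_{i+1} \in \cT^{\leq 0}[i+1]$. Both $M_i$ and $P_i[i+1]$ lie in $\cT^{\geq 0}[b]$, so $M_{i+1}$ does too. Finally, $P_b:=M_b[-b]$ belongs to $\cH$ by Theorem~\ref{thm:main}(vi). This proves item (i).

For item (ii), each of the two subcategories contains the listed objects and is stable under extensions. Conversely, by Theorem~\ref{thm:main}(ii) and (v), item (i) applies with $b=0$ to every object of $\cT^{\geq 0}$, and with $a=0$ to every object of $\cT^{\leq 0}$. \qed

\end{document}
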